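# Kelvin-Wave Splitting by Sound Emission Beyond the Shear Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Kelvin quantum on a quantized vortex can decay into two Kelvin quanta and a phonon. Only the leading long-wavelength term of the amplitude has been known analytically. We derive the next two orders in closed form, including the part even in the axial phonon momentum. The only inputs are the Kelvin dispersion, the sound speed and the density derivative of the core radius. With no fitted parameter, the result accounts for most of the reported discrepancy between Gross–Pitaevskii matrix elements and the leading term. When one daughter is soft, we also obtain the amplitude at any subsonic parent wave number.

---

At zero temperature a bent vortex loses energy by radiating sound [1–3]. Kelvin waves that travel in one direction cannot annihilate in pairs. Yang recently showed that they can instead split, $K_k\to K_{k_1}+K_{k_2}+B_{+1}$, where $B_{+1}$ is a phonon of angular index $+1$ [4]. That work used rotational symmetry to fix the leading shear term of the amplitude, which is odd in the axial phonon momentum. The even part and the finite-wave-number corrections were left to numerical Gross–Pitaevskii (GP) calculations.

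Here we determine the whole amplitude through relative order $k^2$. We build on the acoustic analogy and the multipole theory of vortex sound [5–8], and on their effective-field-theory versions [3,9,10]. Three effects enter beyond shear: higher multipoles of the Kelvin flow, refraction of the emitted sound by the circulating flow, and the compressibility correction to the quadrupole. The last two are as large as the second-order multipoles, and all three are needed.

Consider a single-component Galilean superfluid with a regular core response and no low-energy core resonance, as in Ref. [4]. We use its units, $\hbar=2m_a=\xi=1$, in which the circulation is $4\pi$. The Kelvin energy is

$$E(k)=k^2\Lambda(k)+O(k^4),\qquad \Lambda(k)=\ln\frac{2}{|k|a}-\gamma-\frac12,\qquad \beta\equiv-\frac{\partial\ln a}{\partial\ln\rho}. \tag{1}$$

Here $a$ is the core radius, $\rho$ the mass density and $\gamma$ Euler's constant. Order symbols omit powers of logarithms. For the GP model the sound speed is $c=\sqrt2$, $\beta=1/2$ and $1/a\simeq1.464$ [12], so $\Lambda=\ln(1/k)-0.003$.

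Put $k_0=k$, $E_i=E(k_i)$ and $\Lambda_i=\Lambda(k_i)$. Sums over $j$ run over the daughters, and sums over $i$ include the parent. The phonon has energy $\Omega=E_0-E_1-E_2\simeq cp$, axial momentum $q=k-k_1-k_2$ and transverse momentum $s$, with $p^2=q^2+s^2$. In the normalization of Ref. [4], the tree-level amplitude can be written as

$$\mathcal M=-\sqrt2\,\frac{s^{3/2}}{p\sqrt\Omega}\,\mathcal A. \tag{2}$$

The shear limit is $\mathcal A=qk\Omega$, of order $k^5$. Our main result, for $k\to0$ at fixed daughter fractions and emission angle, is

$$\boxed{\;\mathcal A=qk\Omega\,(1+\delta)+q^2A_q+p^2A_p+q^3B_q+qp^2B_p+O(k^8).\;} \tag{3}$$

The first term uses the exact Kelvin energies. With $Z=k_1\Lambda_1+k_2\Lambda_2$ and $\bar Z=k_2\Lambda_1+k_1\Lambda_2$, the coefficients are

$$\begin{aligned}
A_q&=\tfrac12kZ-\tfrac32E_0-\tfrac14\Omega+\tfrac12k^2, &
B_q&=\tfrac12\bar Z+k\left[\Lambda_0-\Lambda(s)-\tfrac{11}{6}\right],\\
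A_p&=\tfrac12kZ-\tfrac14\textstyle\sum_iE_i+\tfrac12\beta k^2, &
B_p&=\tfrac12\bar Z-k\left[\Lambda(s)+\tfrac32+\beta\right].
\end{aligned} \tag{4}$$

For the compressibility correction define $\alpha_j=k_j/(k_1+k_2)$, $\lambda_j=-\ln\alpha_j$, $P=\alpha_1\alpha_2$ and $\sigma=\sum_j\alpha_j\lambda_j$. Then

$$\begin{aligned}
\frac{c^2\delta}{k^2}={}&P(1+2\sigma)\left(\Lambda_0+\tfrac12\right)+(1-P)\sigma-2P-\left(1-\tfrac52P\right)\lambda_1\lambda_2\\
&+\sum_j\alpha_j^2\lambda_j\left[\left(1-\tfrac12\alpha_j\right)\lambda_j+\beta(3-2\alpha_j)\right].
\end{aligned} \tag{5}$$

A curvature-dependent core energy first appears at this order, and one might expect it to bring an unknown coupling. It enters only through the exact $\Omega$.

Write $\hat q=q/p$. The golden-rule formula of Ref. [4] becomes $d\Gamma=\mathcal A^2(1-\hat q^2)\,dk_1dk_2/(8\pi^3c^2N_\xi^2)$, where $N_\xi$ is the number of atoms per cubic healing length. Equation (3) therefore gives the differential rate through relative order $k^2$.

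The terms $A_q$ and $A_p$ form the even part. Shear predicts no emission perpendicular to the vortex, whereas Eq. (3) gives $\mathcal A=p^2A_p$ there. The null moves backward, to $\hat q\simeq-A_p/(ck)$. For equal daughters $A_p=k^2(\Lambda_0+3\ln2+4\beta)/8$, so the position of the null measures $\beta$.

Reference [4] reports the relative deviation $\Delta$ of its GP matrix elements from the shear law, averaged over the directions $\pm\hat q$. Table I compares these values with Eq. (3). In nine of the ten cases the discrepancy falls by a factor of about five or more. In the tenth the correction is close to a zero. At $k=0.05$ the angular dependence is reproduced to 0.02 percentage points. The logarithms are large at these wave numbers, so the table does not isolate the scaling of the remainder.

**Table I.** Deviation $\Delta$ in percent, for which the shear law gives zero. The GP values are quoted from Ref. [4]. The last column evaluates Eq. (S20).

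| $k$ | $k_1/k$ | $\lvert\hat q\rvert$ | GP [4] | This work |
|---|---|---|---|---|
| 0.05 | 0.40 | 0.25 | −0.011 | 0.009 |
| 0.05 | 0.40 | 0.50 | 0.166 | 0.183 |
| 0.05 | 0.40 | 0.75 | 0.432 | 0.442 |
| 0.05 | 0.40 | 0.90 | 0.582 | 0.580 |
| 0.1 | 0.25 | 0.50 | 0.866 | 0.88 |
| 0.1 | 0.40 | 0.50 | 0.737 | 0.83 |
| 0.1 | 0.50 | 0.50 | 0.665 | 0.77 |
| 0.2 | 0.25 | 0.50 | 2.872 | 2.8 |
| 0.2 | 0.40 | 0.50 | 2.837 | 3.3 |
| 0.2 | 0.50 | 0.50 | 2.727 | 3.3 |

If one daughter is soft, the parent wavelength need not be long. Let $v=E'(k)$ satisfy $0<v<c$, and let $k_2\to0$ at fixed $k$. Then

$$\mathcal A=qk\Omega-\tfrac12kv\,q^2+\tfrac12p^2\,\rho\,\partial_\rho E+O(k_2^3). \tag{6}$$

In the GP model, scaling gives $\rho\,\partial_\rho E=E-kv/2$, so the dispersion alone fixes Eq. (6). Counting either daughter as the soft one, the spectrum is

$$\frac{d\Gamma}{dk_2\,d\hat q}\simeq\frac{(vk_2/c)^5\,(1-\hat q^2)}{4\pi^3c^2N_\xi^2\,(1-v\hat q/c)^6}\left[kc\,\hat q-\tfrac12kv\,\hat q^2+\tfrac12\rho\,\partial_\rho E\right]^2. \tag{7}$$

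The even terms are now as large as the odd one, and the radiation is beamed forward as $v$ approaches $c$.

Linear Kelvin spectroscopy, together with its density dependence, thus fixes this nonlinear decay two orders beyond the shear limit. The results are asymptotic expansions. They do not cover the case in which all three Kelvin wavelengths are comparable to the core size.

---

# Supplemental Material

## S1. Source of sound and power counting

Set the bulk density to one. The vortex is the curve $\mathbf R=(X,Y,z)$, with $\mathbf X=(X,Y)$ and $w=X+iY$. Take

$$w=\sum_i a_i\,e^{ik_iz-iE_it}+\dots,\qquad \bar w\supset W\,a_0\bar a_1\bar a_2\,e^{iqz-i\Omega t}.$$

The coefficient $W$ describes the long wave driven by the three Kelvin modes. Brackets $\langle\cdot\rangle$ extract the coefficient of $a_0\bar a_1\bar a_2$ per unit length. Write $S=k_1+k_2$, and let $\bar\jmath$ denote the daughter other than $j$.

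Mass and momentum conservation give Lighthill's exact equation [5],

$$(\partial_t^2-c^2\nabla^2)\rho=\partial_l\partial_nT_{ln}.$$

Here $T_{ln}$ is the momentum flux minus $c^2\delta\rho\,\delta_{ln}$. Sound with displacement field $\mathbf B$ and density $\nu=-\nabla\cdot\mathbf B$ is therefore driven by the coupling $-\int T_{ln}\partial_lB_n$. For $\mathbf p=(s,0,q)$ define

$$\mathcal T=\Big\langle\int e^{-i\mathbf p\cdot\mathbf r}\,\frac{p_lp_n}{p^2}\,T_{ln}\Big\rangle\equiv-\frac{2\pi is}{p^2}\,\mathcal A. \tag{S1}$$

In Ref. [4] each Kelvin leg carries $-\sqrt{2/F}$, where $F$ is $2\pi N_\xi$ times the axial period. The phonon has $\nu=p\sqrt{s/F\Omega}\,J_1(sr)e^{i\theta+iqz}$. Restoring the density $N_\xi/2$ turns Eq. (S1) into the matrix element $\mathcal M/F$, with $\mathcal M$ given by Eq. (2).

Since $p=O(k^2)$, the integral separates into three regions.

*Near zone, $r\lesssim1/k$.* The leading term is $\mathcal T=O(k^3)$. Each power of $pr$ costs a factor $k$, and each power of $c^{-2}$ costs $k^2$. The source has angular index one, so only $T_{xz}$ contributes at $\mathbf p=0$. We thus need the incompressible source to second order in $p$, and the $c^{-2}$ correction only for $T_{xz}$ at $\mathbf p=0$.

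*Wave zone, $r\sim1/p$.* Only the background flow and the driven wave remain. The amplitude of that wave is $O(qk)$, so their cross term gives $\mathcal T=O(k^5)$. Corrections to $W$ and further scatterings on the background are of higher order.

*Core.* The core contributes local terms. At zeroth order in its size there is only the density-dependent tension. Reflection symmetry excludes first-order terms. Second-order terms count as $c^{-2}$ and are included in Sec. S5.

## S2. Flow near the bent vortex

The incompressible velocity is $\mathbf u=\nabla\phi$, with background potential $2\theta$ and flow $\mathbf u_{\rm b}=2\hat{\boldsymbol\theta}/r$. Off the axis, the Biot–Savart law gives the Fourier transform $4\pi(\mathbf Q\times\mathbf C)_z/(Q_zQ^2)$ for $\phi$, where $\mathbf C=\int d\mathbf R\,e^{-i\mathbf Q\cdot\mathbf R}$. Expand $\mathbf C$ in $\mathbf X$ and replace $Q_\perp^2$ by $-Q_z^2$ in numerators. With superscripts listing the legs, and plane-wave factors omitted,

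$$\begin{aligned}
\phi^{0}&=ikK_1(kr)e^{-i\theta}, & \phi^{j}&=-ik_jK_1(k_jr)e^{i\theta},\\
\phi^{0j}&=\tfrac i2(k^2-k_j^2)K_0[(k-k_j)r], & \phi^{12}&=-\tfrac i2S^2K_2(Sr)e^{2i\theta},\\
\phi^{012}&=-id\,|q|K_1(|q|r)e^{i\theta}, & d&=W-\tfrac14q(k+S).
\end{aligned} \tag{S2}$$

Define $\ell(k)=\Lambda(k)+1$, $J(k)=k^2\ell(k)$ and $L_i=\Lambda_i+\tfrac12$. At $r=a$,

$$K_0(k_ia)\simeq L_i,\qquad k_iaK_1(k_ia)\simeq1-\tfrac12a^2J(k_i).$$

Bulk integrals exclude a tube of constant normal radius around the displaced line, which preserves rotational symmetry. Dependence on this radius cancels against the core terms. We may therefore continue it to $a$, where the core energy vanishes. Through cubic order, an integrand $H$ obeys

$$\begin{aligned}
\int_{\rm out}H={}&\int_{r>a}H-a\oint d\theta\,(\mathbf n\cdot\mathbf X)\left[H+\tfrac12\mathbf X\cdot\nabla H+\tfrac16(\mathbf X\cdot\nabla)^2H\right]\\
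&-\tfrac12a^2\oint d\theta\,(\mathbf n\cdot\mathbf X')^2H_c .
\end{aligned} \tag{S3}$$

Here $\mathbf n$ is the radial unit vector. The first boundary integral shifts the centre of the tube. The second accounts for its elliptical section at fixed $z$, and $H_c$ is $H$ evaluated about the shifted centre.

## S3. Incompressible source

Powell's identity [6] reads $\partial_n(u_lu_n)=(\boldsymbol\omega\times\mathbf u)_l+\partial_lu^2/2$. For $\nu=e^{-i\mathbf p\cdot\mathbf r}$ and $\mathbf B=-i\mathbf p\,\nu/p^2$ it gives

$$\mathcal T_{\rm inc}=\Big\langle4\pi\,\mathbf B(\mathbf R)\cdot(\mathbf R'\times\dot{\mathbf R})+\int_{\rm out}\tfrac12\nu u^2+4\pi\beta\,\nu(\mathbf R)|\mathbf R'|\Big\rangle. \tag{S4}$$

The first term is the work done in displacing the line. The other two are the energy change caused by compression. The last arises from $a(\rho)$ in the line energy $4\pi\rho\ln(1/a)$.

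**Line force.** After integration by parts, the first term is

$$\frac{4\pi i}{s}\Big[\langle e^{-isX}\dot Y\rangle+\frac{q\Omega}{p^2}\langle e^{-isX}Y'\rangle\Big].$$

Using $\langle Y\rangle=iW/2$, $\langle X^2Y'\rangle=(k+S)/4$ and $\langle X^2\dot Y\rangle=-\sum_iE_i/4$, we obtain

$$\mathcal A_F=-\Omega W+\tfrac14q\Omega(k+S)-\tfrac14p^2\textstyle\sum_iE_i. \tag{S5}$$

To find $W$ we use $i\dot w=\delta H_a/\delta\bar w$ with the rotationally invariant Biot–Savart Hamiltonian [11],

$$H_a=\iint dz_1dz_2\,\frac{1+{\rm Re}\,[\bar w'(z_1)w'(z_2)]}{\sqrt{\zeta^2+|w(z_1)-w(z_2)|^2+a^2}},\qquad\zeta=z_1-z_2 .$$

Its quadratic part gives Eq. (1). Its quartic vertex $\tau$ gives $W=-\tau/[\Omega+E(q)]$.

The Fourier transforms of $(\zeta^2+a^2)^{-3/2}$ and $(\zeta^2+a^2)^{-5/2}$ are $-J(k)$ and $G(k)/12$, where $G=k^4(\Lambda+\tfrac54)$, up to polynomials that cancel from the vertex. Hence

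$$\begin{aligned}
\tau={}&\tfrac14\Big\{G(S)-G(k)-G(q)+\sum_j[G(k_j+q)-G(k_j)]\Big\}\\
&+\tfrac12k\sum_jk_j\,[J(k)+J(k_j)-J(S)-J(k_j+q)]\\
&-\tfrac12q\sum_jk_j\,[J(q)+J(k_j)-J(S)-J(k_{\bar\jmath}+q)].
\end{aligned} \tag{S6}$$

Taylor expansion with $S=k-q$ and $\Lambda'=-1/k$ gives

$$\tau=\tfrac12qk\Omega+q^2\left(A_q+\tfrac14\Omega\right)+q^3\left[k\Lambda_0+\tfrac12\bar Z-\tfrac12k\Lambda(q)-\tfrac{11}6k\right]+O(q^4).$$

At leading order, therefore, $W=-qk/2$ and $d=-qk$. To the required accuracy $-\Omega W=\tau-\tfrac12kq^3\Lambda(q)$, and

$$\mathcal A_F=qk\Omega+q^2A_q-\tfrac14p^2\textstyle\sum_iE_i+q^3\left[k\Lambda_0+\tfrac12\bar Z-\tfrac{11}6k-k\Lambda(q)\right]. \tag{S7}$$

**Kinetic energy.** We defer the long-ranged product $\mathbf u_{\rm b}\cdot\nabla\phi^{012}$ to Sec. S4. In the remaining terms $e^{-isx}$ can be replaced by $-isx$, so Eq. (S3) is needed for $H=xu^2/2$.

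The bulk terms are products of a first-order and a second-order harmonic potential. The identity $2\nabla\phi\cdot\nabla\phi'=\nabla^2(\phi\phi')$ reduces them to $r=a$, up to a negligible $O(q^2)$ term. With $\tilde k_j=k_j+q$, the contributions to $\mathcal A$ in units of $p^2/4$ are:

- Bulk: $4a^{-2}+\sum_j(2k-\tilde k_j)\tilde k_j\ell(\tilde k_j)-J(k)-\tfrac12(k^2+S^2)$.
- Boundary term in $H$: $-8a^{-2}+k^2+S^2-kS-k_1k_2+\sum_jJ(k_j)-2W$.
- Boundary term in $\nabla H$: $4a^{-2}+J(k)-\tfrac12\sum_ik_i^2$.
- Ellipse: $-kS$.

The term with two gradients vanishes on angular integration, and the poles cancel. The sum is

$$\sum_j\big[2k\tilde k_j\ell(\tilde k_j)-J(\tilde k_j)+J(k_j)\big]-2kS-2W.$$

Expanding to first order in $q$ gives

$$\mathcal A_K=\tfrac12p^2(kZ+q\bar Z). \tag{S8}$$

**Core tension.** Since $\langle X|\mathbf R'|\rangle=W/2+kS/4$, the last term of Eq. (S4) gives

$$\mathcal A_\beta=\beta p^2\left(\tfrac12k^2-qk\right). \tag{S9}$$

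## S4. Refraction in the wave zone

In the compressible fluid the driven wave is an outgoing Hankel function, with the same $1/r$ coefficient as $\phi^{012}$. Its part regular at the axis supplies only an $O(\Omega)$ scattering phase. That phase is absent from the real standing-wave amplitude $\mathcal M$ and changes its modulus at $O(\Omega^2)$. We therefore use

$$\phi_{\rm w}=\tfrac12i\pi s\,d\;Y_1(sr)\,e^{i\theta}.$$

The relation $(J_0Y_0+J_1Y_1)'=-2J_1Y_1/x$ gives the one integral needed,

$$-\pi\int_a^\infty J_1(sr)Y_1(sr)\,\frac{dr}{r}=\ell(s).$$

There are three contributions.

1. The deferred kinetic term $\int\nu\,\mathbf u_{\rm b}\cdot\nabla\phi_{\rm w}$ adds $p^2d\,\ell(s)$ to $\mathcal A$.

2. Because $\nabla^2\phi_{\rm w}=-p^2\phi_{\rm w}$, Powell's identity acquires the term $\int(\mathbf B\cdot\mathbf u_{\rm b})\nabla^2\phi_{\rm w}$. It adds another $p^2d\,\ell(s)$.

3. Near the axis $\phi_{\rm w}-\phi^{012}=b(r)\,re^{i\theta}$, with $b(a)=-\tfrac i2d\,[J(s)+J(q)]$ and $rb'=\tfrac i2dp^2$. The associated velocity $\delta\mathbf u$ gives a flux through the tube that is not contained in Eq. (S5):
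$$a\oint d\theta\,\big[(\mathbf B\cdot\mathbf u_{\rm b})\,\delta u_r-B_r\,\mathbf u_{\rm b}\cdot\delta\mathbf u\big]=-2\pi iB_x\,(2b+ab').$$
This adds $-d\,[J(s)+J(q)-p^2/2]$.

With $d=-qk$ their sum is

$$\mathcal A_{\rm w}=-qk\left[(p^2+q^2)\Lambda(s)+\tfrac32p^2-q^2\Lambda(q)\right]. \tag{S10}$$

The $\ln s$ term includes the Aharonov–Bohm-type refraction of sound by a vortex [13]. The $\Lambda(q)$ term cancels that in Eq. (S7), as it must: the radiated wave has radial wave number $s$ and no scale $1/q$.

Adding Eqs. (S7)–(S10) gives Eqs. (3) and (4) with $\delta=0$.

## S5. Compressible quadrupole

At $q=0$, conservation of axial momentum gives the exact relation

$$\Big\langle\int T_{xz}\Big\rangle=-i\Omega D,\qquad D=\Big\langle\int x\,j_z\Big\rangle, \tag{S11}$$

where $\mathbf j=\rho\mathbf v$ is the full mass current. The integral of $v_z$ along a line parallel to the axis is $4\pi$ times the winding number of the projected vortex about that line. Consequently

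$$D=2\pi\langle X^2Y'\rangle+\Big\langle\int x(\rho-1)v_z\Big\rangle\equiv\pi k\,(1+\epsilon_D).$$

The first term is Möhring's moment [7] and reproduces the shear law.

For a single mode, the same argument gives the axial momentum per length as $2\pi k_i|a_i|^2(1+\epsilon_i)$. Each quantum carries momentum $k_i$, so the canonical amplitude is $a_i\sqrt{1+\epsilon_i}$. It follows that

$$\delta=\epsilon_D-\tfrac12\textstyle\sum_i\epsilon_i. \tag{S12}$$

Outside the tube, Bernoulli's law gives $\rho-1=-(\partial_t\phi+u^2/2)/c^2$.

**Current inside the core.** Let $\mathbf t$ be the unit tangent, $\mathbf K$ the curvature vector and $V$ the regular tangential flow at the line. Reflection, time-reversal and Galilean symmetry, together with the equation of motion, restrict the integrated current to

$$\int_{\rm in}(\rho-1)\mathbf v\,d^2r=m\,(\dot{\mathbf R}_\perp+V\mathbf t)+C\,\mathbf t\times\mathbf K .$$

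Here $m$ is the excess mass per length and $C$ depends on the core structure. The first moment of the core current adds only a multiple of $\langle Y'\rangle=0$ to $D$.

The $C$ term gives $\epsilon_i=Ck_i^2/2\pi$ and $\epsilon_D=C\sum_ik_i^2/4\pi$. It therefore cancels from Eq. (S12). The $\dot{\mathbf R}_\perp$ term cancels in the same way, with $E_i$ in place of $k_i^2$.

Only $mV$ remains, and thermodynamics fixes $m$. The grand potential per length within radius $R$ is $4\pi\rho\ln(R/a)$. Its derivative with respect to the chemical potential gives $m=-4\pi[\ln(R/a)+\beta]/c^2$, so $m=-4\pi\beta/c^2$ at $R=a$.

The tangential Biot–Savart velocity is

$$V(z_1)=\int dz_2\,\frac{\mathbf R'(z_1)\cdot\{\mathbf R'(z_2)\times[\mathbf R(z_1)-\mathbf R(z_2)]\}}{(\zeta^2+a^2)^{3/2}}$$

at quadratic order. For a pair $e^{ikz}$, $e^{-ik'z}$ its coefficient is

$$V(k,k')=\tfrac12(k+k')[J(k)+J(k')-J(k-k')]-\tfrac12kk'[J'(k)+J'(k')].$$

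In particular $V(k,k)=k^3$. From here on we measure wave numbers in units of $k$, so $k_j=\alpha_j$ and $L_j=L_0+\lambda_j$. Then

$$\langle XV\rangle=\tfrac12\sum_jV(1,k_j)=\tfrac12(1-P)-\tfrac14\sum_jk_j^2(3-2k_j)\lambda_j. \tag{S13}$$

**Mode normalization.** For one mode, the bulk and boundary parts of $\int_{\rm out}u_z(\partial_t\phi+u^2/2)$ per unit $|a_i|^2$ are

$$-4\pi k_i\left[E_i\left(L_i-\tfrac12\right)+a^{-2}-J(k_i)-k_i^2L_i^2\right],\qquad4\pi k_i\left[a^{-2}-\tfrac12J(k_i)\right].$$

Their sum is $6\pi k_i^3L_i$. Including the core term,

$$c^2\epsilon_i=-k_i^2\,(3L_i+2\beta). \tag{S14}$$

**Cubic moment.** We need $I=\pi^{-1}\langle\int_{\rm out}H\rangle$ for $H=xu_z(\partial_t\phi+u^2/2)$. It has four parts.

*(a) Terms containing the background flow.* Equation (S2) gives

$$\begin{aligned}
I_a&=-\int_a^\infty dr\Big[3K_1(r)K_2(r)+\sum_jk_j^3(2-k_j)K_0(k_jr)K_1(k_jr)\Big]\\
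&=-3a^{-2}+\tfrac32(L_0+1)^2-\tfrac12\sum_jk_j^2(2-k_j)L_j^2 .
\end{aligned}$$

*(b) Terms containing $\partial_t\phi$.* We use $\int x^2K_0K_1\,dx=\tfrac12$ and $\int_a^\infty x^2K_1K_2\,dx=2L_0-\tfrac12$ to obtain

$$I_b=-\left(L_0-\tfrac14\right)\sum_iE_i-\tfrac14\sum_j(2-k_j)(\Omega+2E_j).$$

*(c) Products of three first-order velocities.* Put $\eta_i=(1,-k_1,-k_2)$, $g_i=K_0(k_ir)$ and $f_i=k_irK_1(k_ir)$. These satisfy $g_i'=-f_i/r$ and $f_i'=-k_i^2rg_i$. Let $(l,n,o)$ run over cyclic permutations of $(0,1,2)$. The radial integrand is

$$P\Big[r\sum\eta_n\eta_of_lg_ng_o-\frac{3f_0f_1f_2}{r}\Big]-\frac1r\sum\eta_l^3g_lf_nf_o-\frac{2f_0f_1f_2}{r^3}.$$

Since $\sum\eta_l=0$ and $\sum\eta_l^3=3P$, this equals

$$\frac{d}{dr}\Big[\sum\eta_l^3g_lf_nf_o+\frac{f_0f_1f_2}{r^2}\Big]+\sum_jk_j^2(1+k_j)\,\frac{g_jf_0f_{\bar\jmath}}{r}.$$

The remaining integrals are elementary because $k=k_1+k_2$, as for two-loop vacuum diagrams at threshold [14]. Define $U_l=\int_a^\infty g_lf_nf_o\,dr/r$ and $N=\int_a^\infty rg_0g_1g_2\,dr$. Integrating the derivatives of $g_ng_of_l$ and of $\sum\eta_lg_lf_nf_o+Pr^2g_0g_1g_2$ gives

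$$U_n+U_o+k_l^2N=L_nL_o,\qquad 2PN=-\sum_i\eta_iL_i=\sigma .$$

Solving for the $U_l$ yields

$$\begin{aligned}
I_c={}&-a^{-2}-\sum_i\eta_i^3L_i+\tfrac12\sum_iJ(k_i)-(1-P)\sigma\\
&+\tfrac12\sum_jk_j^2(1+k_j)\big[L_1L_2+L_0(L_j-L_{\bar\jmath})\big].
\end{aligned}$$

*(d) Boundary terms of Eq. (S3).* The term with two gradients is absent because $H$ vanishes for a straight line. The others are:

- Term in $H$: $5a^{-2}+\sum_ik_i^2\left(1-\tfrac32k_i\right)L_i-\tfrac12L_0-\tfrac94+2P$.
- Term in $\nabla H$: $-a^{-2}-\tfrac12L_0+\tfrac14(1-3P)$.
- Ellipse: $\tfrac12\langle Y'|w'|^2\rangle=\tfrac12P$.

In the sum of (a)–(d), the poles and the $L_0^2$ terms cancel. With $E_i=k_i^2(L_i-\tfrac12)$,

$$\begin{aligned}
I={}&\tfrac32\sum_ik_i^2L_i-P(1+2\sigma)L_0-(1-P)\sigma+2P\\
&+\left(1-\tfrac52P\right)\lambda_1\lambda_2-\sum_jk_j^2\left(1-\tfrac12k_j\right)\lambda_j^2 .
\end{aligned} \tag{S15}$$

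Finally,

$$c^2\epsilon_D=-I-4\beta\langle XV\rangle. \tag{S16}$$

Inserting Eqs. (S13)–(S16) in Eq. (S12) gives Eq. (5). This completes the derivation of Eq. (3).

**Checks.** Enlarging the tube by a factor $e^t$ sends $L_i\to L_i-t$ at fixed $E_i$. The exterior contribution to $c^2\delta$ then changes by $-t\sum_jk_j^2(3-2k_j)\lambda_j$. The accompanying change $\beta\to\beta+t$ in the core mass cancels this exactly.

Also, $\delta$ vanishes when either daughter fraction tends to zero. Translation invariance requires this, since a uniform shift $X$ changes $D$ by $X$ times the axial momentum.

## S6. One soft daughter at finite wave number

For $k_2\to0$ the parent acts as a point particle in a slowly varying background, in the manner of Landau and Khalatnikov [15]. We assume that no other bound branch is degenerate with it.

The phonon carries the line to $\mathbf R+\mathbf B(\mathbf R)$, and we label points on it by the comoving coordinate $z$, as in Ref. [4]. The particle's energy is then

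$$E\!\left(\frac{k}{\big|\partial_z[\mathbf R+\mathbf B(\mathbf R)]\big|};\ \rho\,[1+\nu(\mathbf R)]\right). \tag{S17}$$

The omitted couplings each contain at least one more soft momentum. They are the gradient terms, the geometric phase of the particle's angular momentum, the slip of the line relative to the fluid, and the particle's long-range flow. The last is nonresonant because $v<c$. There are no pole diagrams: angular momentum forbids the parent from emitting either soft quantum alone while staying on its branch.

To first order in $\mathbf B$ and $\mathbf X$, Eq. (S17) contains

$$e^{-isX}\left[kv\,\frac{(q+sX')^2}{p^2}+\rho\,\partial_\rho E\right]\ \longrightarrow\ -isX\left[kv\,\frac{q(q+2k_2)}{p^2}+\rho\,\partial_\rho E\right], \tag{S18}$$

where we used $X'=-ik_2X$. The soft leg gives $X=\bar a_2/2$, and the density of hard quanta is $2\pi a_0\bar a_1$ in canonical amplitudes. Equation (S1) then gives

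$$\mathcal A=\tfrac12kv\,q(q+2k_2)+\tfrac12p^2\rho\,\partial_\rho E.$$

Since $\Omega=v(k_2+q)$, this is Eq. (6). Energy conservation gives $p=vk_2/(c-v\hat q)$ and $dq=p\,d\hat q/(1-v\hat q/c)$, and Eq. (7) follows.

The two derivations agree where they overlap. As $k_2\to0$, Eq. (4) gives $A_q\to-kv/2$ and $A_p\to\beta k^2/2=\rho\,\partial_\rho E/2$.

## S7. Comparison with GP matrix elements

Reference [4] fixes $k$ and $k_1$, lets the second daughter absorb the recoil, and averages $\mathcal A/(2kk_1k_2q)$ over $\pm\hat q$. The deviation $\Delta$ is measured relative to $\Delta E_0/(2k_1k_2)$, evaluated at zero recoil, where $\Delta E_0$ is the zero-recoil value of $\Omega$.

Put $A=A_q+A_p/\hat q^2$, $B=B_q+B_p/\hat q^2$ and $v_2=E'(k_2)$. Relative to its reference value, the quantity being averaged is $1+\delta+(n_1q+n_2q^2)/\Delta E_0$, with

$$n_1=v_2+\frac Ak+\frac{\Delta E_0}{k_2},\qquad n_2=-\tfrac12E''(k_2)+\frac{B-\partial A/\partial k_2}{k}+\frac{n_1}{k_2}. \tag{S19}$$

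All coefficients are taken at zero recoil, and the derivative is at fixed $k$ and $k_1$.

On the energy shell, $q=\hat q\,(\Delta E_0+v_2q+\dots)/c$. The averages of $q$ and $q^2$ over $\pm\hat q$ are therefore $\hat q^2v_2\Delta E_0/c^2$ and $\hat q^2\Delta E_0^2/c^2$. Hence

$$\Delta=\delta+\frac{\hat q^2}{c^2}\,\big(v_2n_1+\Delta E_0\,n_2\big). \tag{S20}$$

Through recoil, this quantity tests the even terms as well as the odd ones.

Table I uses $\Lambda=\ln(1/k)-0.003$, $c^2=2$ and $\beta=1/2$. For example, at $k=0.05$ and $k_1/k=0.4$,

$$\frac{\Delta E_0}{k^2}=1.106,\qquad\frac{v_2}{k}=3.604,\qquad\frac{A_q}{k^2}=-2.43,\qquad\frac{A_p}{k^2}=0.863,\qquad\frac{c^2\delta}{k^2}=2.311,$$

and

$$\Delta=\frac{k^2}{2}\left[-0.41+8.29\,\hat q^2+0.553\,(1+\hat q^2)\ln(1-\hat q^2)\right].$$
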